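\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf k}
\newcommand{\N}{\mathcal N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\diag}{diag}

\title[The Borisov--Fedorov ball in $\R^n$]{THE BORISOV--FEDOROV BALL IN $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a balanced $n$-dimensional ball that rolls without slipping, but may twist, on a fixed sphere of half its radius placed inside it. For $n=3$ this is the integrable case of Borisov and Fedorov. For every $n$ and every physical inertia operator we generalize their linear integral and obtain an invariant manifold, diffeomorphic to $T^*S^{n-1}$, with a complete set of quadratic integrals. An operator version of the Chaplygin multiplier maps its invariant tori to Liouville tori of the Neumann system. If the mass tensor has at most three distinct eigenvalues, the flow is solved by quadratures. For $n\ge4$ a scalar multiplier exists if and only if the ball is axisymmetric. With four or more distinct eigenvalues, no algebraic symplectic form that respects the reflection symmetries Hamiltonizes the flow.
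\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A nonholonomic system is given by a configuration manifold, a Lagrangian, and a nonintegrable distribution of admissible velocities. Its equations are usually not Hamiltonian, and most solvable examples rest on two substitutes for the Liouville theorem. One is the Euler--Jacobi theorem, which integrates a flow with an invariant measure on two-dimensional level sets of first integrals (e.g., see \cite{AKN}). The other is the Chaplygin reducing multiplier, a change of time and momenta that makes the system Hamiltonian \cite{Ch2, FeJo}. Both work best with two degrees of freedom, and multidimensional examples are rare.

The model problem is the \emph{Chaplygin ball}, a balanced ball with arbitrary moments of inertia that rolls without slipping. If the ball has radius $\rho$ and rolls over a fixed sphere of radius $\sigma$, its equations contain the parameter $\epsilon=\sigma/(\sigma\pm\rho)$. In $\R^3$ the problem is integrable for $\epsilon=1$, when the sphere becomes a plane \cite{Ch1}. Borisov and Fedorov \cite{BF} discovered that it is also integrable for $\epsilon=-1$, when the ball is a shell that encloses the fixed sphere and $\rho=2\sigma$. In their case there is an additional integral, linear in the momentum. On its zero level the system was Hamiltonized and solved in theta-functions by Borisov, Fedorov and Mamaev \cite{BFM} (see also \cite{Ts}).

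The $n$-dimensional ball on a hyperplane is due to Fedorov and Kozlov \cite{FeKo}. For a special inertia operator, Jovanovi\'c \cite{Jo4} proved that it is Hamiltonizable and integrable on the zero level of the $SO(n-1)$-momentum. He then studied rolling over a sphere in $\R^n$, found an invariant measure, and Hamiltonized the \emph{rubber} ball, which is not allowed to twist, again for a special operator \cite{Jo5, Jo6}. Gaji\'c and Jovanovi\'c \cite{GJ} showed that this rubber system reduces to the Neumann system when $\epsilon=-1$. For the ball that may twist, the paper \cite{Jo6} leaves Hamiltonization and integrability for $\epsilon\ne1$ as an open problem, and asks for a counterpart of the Borisov--Fedorov results in dimensions greater than three.

For $n\ge 4$ the special operators in these works are, in general, not produced by any distribution of mass (see \cite{FGM, GN}). An actual rigid body has the \emph{physical} inertia operator
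\begin{equation}\label{phys}
\mathbb I\omega=J\omega+\omega J,\qquad J=\diag(J_1,\dots,J_n),\quad J_i>0,
\end{equation}
where $J$ is the mass tensor. In this paper we construct the $n$-dimensional Borisov--Fedorov case. It turns out to require precisely the form \eqref{phys}, and to exist for every mass tensor.

\subsection{Results and outline of the paper}
Let $\omega$ be the angular velocity, $\kk$ the momentum about the contact point, $\gamma$ the unit normal at that point, and $m$ the mass of the ball. Put
\[
D=m\rho^2,\qquad C=\diag(C_1,\dots,C_n),\qquad C_i=J_i+D/2 .
\]

In Section 2 we find the conservation law behind the Borisov--Fedorov integral (Theorem \ref{law}). For $\epsilon=-1$ it gives a polynomial first integral in every odd dimension, and in every dimension it gives the invariant manifold
\begin{equation}\label{N}
\N=\{(\kk,\gamma)\,\vert\,\kk=C\gamma\wedge w\ \text{ for some } w\in\R^n\}\cong T^*S^{n-1}.
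\end{equation}
For $n=3$ this is the zero level studied in \cite{BFM}. Proposition \ref{nec} shows that both $\epsilon=-1$ and the form \eqref{phys} are forced.

The main result is proved in Section 3 (Theorem \ref{main}): for distinct $J_i$, the functions
\begin{equation}\label{G}
G_i=C_i\sum_{j\ne i}\frac{\kk_{ij}\,(\kk_{ij}-C_j\,\omega_{ij})}{J_i-J_j},\qquad i=1,\dots,n,
\end{equation}
are first integrals on $\N$. For $D=0$ they are, up to constant factors, the quadratic integrals of Manakov \cite{Ma}.

In Section 4 we show that $n-1$ of them are independent, and that their regular level sets consist of $(n-1)$-dimensional tori, which an explicit map identifies with tori of the Neumann system (Theorem \ref{neumann}). We obtain separated equations and an invariant measure (Theorem \ref{sep}). If $J$ has at most three distinct eigenvalues, the flow is solved by quadratures for every $n$ (Theorem \ref{three}).

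Section 5 deals with Hamiltonization. For $n\ge 4$, the flow on $\N$ has a Chaplygin multiplier if and only if $n-1$ of the $J_i$ coincide (Theorem \ref{chap}). If $J$ has at least four distinct eigenvalues, the flow is not conformally Hamiltonian for any algebraic symplectic form that is invariant under the coordinate reflections (Theorem \ref{nonham}). A generic ball therefore has the invariant tori of an integrable Hamiltonian system, but no Hamiltonian structure of this kind.

From Section 3 on, all results concern $\N$, just as those of \cite{BFM, Jo4} concern a zero level. We do not claim integrability outside $\N$.

\section{The Borisov--Fedorov integral in $\R^n$}

\subsection{Equations of motion}
We write $x\wedge y=xy^T-yx^T$ and $\langle X,Y\rangle=\sum_{i<j}X_{ij}Y_{ij}$, and we identify $so(n)$ with $\Lambda^2\R^n$. In the body frame, the ball that rolls without slipping over a sphere is described by the system
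\begin{equation}\label{eq}
\dot\kk=[\kk,\omega],\qquad \dot\gamma=-\epsilon\,\omega\gamma,\qquad \kk=\mathbb I\omega+D\,(\omega\gamma)\wedge\gamma
\end{equation}
on $so(n)\times S^{n-1}$ (see \cite[Proposition 1]{Jo6}). Here $n\ge3$ and $D>0$. The attitude $g\in SO(n)$ satisfies $\dot g=g\omega$, so the momentum in the fixed frame, $K=g\kk g^{-1}$, is constant. In particular, $|\kk|^2=\langle\kk,\kk\rangle$ and the rank of $\kk$ are conserved. So is the energy $H=\frac12\langle\kk,\omega\rangle$.

Except in Proposition \ref{nec}, we assume that $\epsilon=-1$ and that $\mathbb I$ is given by \eqref{phys}. We put
\[
u=C\gamma,\qquad v=\omega\gamma=\dot\gamma,\qquad A=J^2=\diag(A_1,\dots,A_n).
\]
Every orthogonal transformation that commutes with $J$ is a symmetry of \eqref{eq}. Using the coordinate reflections, we see that every coordinate subspace of $\R^n$ carries an invariant subsystem of the same form.

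\subsection{The conservation law}

\begin{thm}\label{law}
{\rm (i)} Along the solutions of \eqref{eq},
\begin{equation}\label{udot}
\dot u+\omega u=\kk\gamma .
\end{equation}

{\rm (ii)} If the rank of $\kk$ is at most $2r$, then the multivector $\kk^{\wedge r}\wedge u$ is constant in the fixed frame. For $n=2r+1$ its only component is a first integral on the whole phase space.

{\rm (iii)} The manifold \eqref{N} is invariant.
\end{thm}

\begin{proof}
Since $(v\wedge\gamma)\gamma=v$, we have $\kk\gamma=Jv+\omega J\gamma+Dv=Cv+\omega u$. As $\dot u=Cv$, this is \eqref{udot}. In the fixed frame it reads $\frac{d}{dt}(gu)=Kg\gamma$. The multivector $K^{\wedge r}$ is either zero or a volume element of the image of $K$. Therefore $K^{\wedge r}\wedge Kg\gamma=0$, which proves (ii). Finally, $\N$ is the set where $\kk$ has rank at most $2$ and $\kk\wedge u=0$.
\end{proof}

The next statement explains why the special operator of \cite{Jo4} does not lead to a Borisov--Fedorov case for $n\ge4$, unless it happens to be of the form \eqref{phys}. Let $E_1,\dots,E_n$ be the standard basis of $\R^n$.

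\begin{prop}\label{nec}
Let $\epsilon\ne0$, and let $\mathbb I$ be any positive operator that is diagonal in the basis $E_i\wedge E_j$. Suppose that \eqref{N} is invariant for some positive diagonal matrix $C$ with at least three distinct entries. Then $\epsilon=-1$, and $\mathbb I\omega=J\omega+\omega J$ with $J_i=C_i/\lambda-D/2$ for some $\lambda>0$.
\end{prop}

\begin{proof}
Let $\mathbf I_{ij}$ be the eigenvalue of $\mathbb I+D$ on $E_i\wedge E_j$. At the point $\gamma=E_i$, $\kk=E_i\wedge w$ with $w\perp E_i$, we have $\omega=\sum_{j\ne i} w_j\mathbf I_{ij}^{-1}E_i\wedge E_j$, and so
\[
\dot u+\omega u=-\sum_{j\ne i}\frac{C_i-\epsilon C_j}{\mathbf I_{ij}}\,w_jE_j .
\]
Invariance requires $\kk\wedge(\dot u+\omega u)=0$ for all $w$. Hence $C_i-\epsilon C_j=\lambda_i\mathbf I_{ij}$ for all $j\ne i$, with some constants $\lambda_i$. It follows that the product $(C_i-\epsilon C_j)(C_j-\epsilon C_l)(C_l-\epsilon C_i)$ does not change when $i$ and $j$ are exchanged. This gives
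\[
\epsilon(1+\epsilon)(C_i-C_j)(C_j-C_l)(C_l-C_i)=0 .
\]
Thus $\epsilon=-1$, and then all $\lambda_i$ are equal and positive.
\end{proof}

\subsection{3--dimensional case}
For $n=3$ the principal moments of inertia are $I_1=J_2+J_3$, etc., so that $2C_1=I_2+I_3-I_1+D$, etc. Under the identification $so(3)\cong\R^3$, the integral in Theorem \ref{law} (ii) is proportional to $(\vec\kk,C\vec\gamma)$. This is the integral of \cite{BF}.

\section{Quadratic integrals}

\subsection{The generating function}
For a parameter $z$ outside the spectrum of $A$, put $e=z-D^2/4$ and
\begin{equation}\label{Psi}
\Psi(z)=\sum_{i<j}\frac{\kk_{ij}\,\big(e\,\kk_{ij}-D\,(u\wedge Cv)_{ij}\big)}{(A_i-z)(A_j-z)} .
\end{equation}
This is a quadratic form in $\kk$, and $\Psi(z)=|\kk|^2/z+O(z^{-2})$ as $z\to\infty$.

Suppose that the $J_i$ are distinct. From $D\,\gamma\wedge v=\mathbb I\omega-\kk$ and $A_i-D^2/4+C_iC_j=C_i(J_i+J_j)$ we find the residues of \eqref{Psi}:
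\[
\Psi(z)=\sum_i\frac{G_i}{z-A_i},
\]
with $G_i$ given by \eqref{G}. Summing \eqref{G} over pairs of indices, we get
\begin{equation}\label{sums}
\sum_i G_i=|\kk|^2,\qquad \sum_i C_i^{-1}G_i=2H .
\end{equation}

\begin{thm}\label{main}
For every mass tensor $J$ and every $z$, the function $\Psi(z)$ is a first integral of \eqref{eq} on $\N$. In particular, if the $J_i$ are distinct, then $G_1,\dots,G_n$ are first integrals on $\N$.
\end{thm}

\subsection{Two operators on the sphere}
We use the bilinear form
\[
R(\xi,\eta)=\big((A-z)^{-1}\xi,\eta\big).
\]
For $x\in S^{n-1}$ define symmetric operators $\bS=\bS(x)$ and $\bB=\bB(x)$ on $x^\perp$ by
\begin{align*}
(\bS p,q)&=\sum_{i<j}\mathsf s_{ij}\,(x\wedge p)_{ij}(x\wedge q)_{ij}, &
\mathsf s_{ij}&=\frac{C_i+C_j}{C_i^2C_j^2(J_i+J_j)},\\
(\bB p,q)&=\sum_{i<j}\mathsf b_{ij}\,(x\wedge p)_{ij}(x\wedge q)_{ij}, &
\mathsf b_{ij}&=\frac{1}{C_iC_j(J_i+J_j)}.
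\end{align*}
Both are positive definite. The following lemma is a form of a classical property of sphero-conical coordinates (cf.\ \cite{Mo}).

\begin{lem}\label{eig}
If $R(x,x)=0$, then $\xi=(A-z)^{-1}x$ is an eigenvector of $\bS$ and of $\bB$, with the eigenvalues $-R(C^{-2}x,x)$ and $-R(C^{-1}x,x)$, respectively.
\end{lem}

\begin{proof}
We have $(x\wedge\xi)_{ij}=(A_i-A_j)\xi_i\xi_j$ and $(A_i-A_j)\mathsf s_{ij}=C_j^{-2}-C_i^{-2}$. Since $(\xi,x)=0$,
\[
(\bS\xi,q)=\langle\xi\wedge C^{-2}\xi,\,x\wedge q\rangle=-(C^{-2}\xi,x)(\xi,q).
\]
The proof for $\bB$ is the same, with $(A_i-A_j)\mathsf b_{ij}=C_j^{-1}-C_i^{-1}$.
\end{proof}

If the $J_i$ are distinct and all $x_i\ne0$, the equation $R(x,x)=0$ has $n-1$ simple roots $z_1,\dots,z_{n-1}$, the sphero-conical coordinates of $x$. The corresponding vectors $\xi_l$ form an orthogonal basis of $x^\perp$. We denote the eigenvalues on $\xi_l$ by $S_l$ and $B_l$. The operators $\bS$ and $\bB$ therefore commute, and by continuity they do so for all $J$ and $x$.

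\subsection{Proof of Theorem \ref{main}}
By continuity we may assume that the $J_i$ are distinct and that all $\gamma_i\ne0$. The plan is to show that $\dot\Psi$ vanishes at the $n-1$ roots of $R(u,u)$. Throughout, $z$ is kept fixed when we differentiate in time.

Write $\kk=u\wedge w$ with $w\perp u$, and put
\begin{gather*}
a=R(u,u),\qquad b=R(u,\gamma),\qquad c=R(\gamma,\gamma),\\
\beta=R(w,u),\qquad \beta_0=R(w,\gamma),\qquad Y=eR(w,w)-DR(w,Cv).
\end{gather*}
Then $\dot a=2R(u,Cv)$, $\dot b=2R(u,v)$, $\dot c=2R(\gamma,v)$, and
\begin{equation}\label{Psi2}
\Psi=aY-e\beta^2+\tfrac D2\beta\dot a .
\end{equation}
The identity $A-z=C^2-DC-e$ gives
\begin{equation}\label{alg}
a-Db-ec=1,\qquad R(Cu,u)-Da-eb=(u,\gamma).
\end{equation}

Next, $[\omega,A]=[\mathbb I\omega,C]$ and $\mathbb I\omega=u\wedge w+D\,\gamma\wedge v$. Hence
\[
[(A-z)^{-1},\omega]=(A-z)^{-1}[u\wedge w+D\,\gamma\wedge v,\,C](A-z)^{-1}.
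\]
In terms of $R$, this says that for all $\xi,\eta\in\R^n$
\begin{equation}\label{key}
R(\omega\xi,\eta)+R(\xi,\omega\eta)=T(u,w)+D\,T(\gamma,v),
\end{equation}
where
\begin{align*}
T(p,q)={}&R(\xi,p)R(Cq,\eta)-R(\xi,q)R(Cp,\eta)\\
&-R(\xi,Cp)R(q,\eta)+R(\xi,Cq)R(p,\eta).
\end{align*}

Take $\xi=\eta=\gamma$ in \eqref{key}. We get
\begin{equation}\label{I0}
\dot c=2(b\beta-a\beta_0)+D(c\dot b-b\dot c).
\end{equation}
Substituting $Db=a-ec-1$ and its derivative in the last term, we rewrite this as
\begin{equation}\label{I}
a\dot c-c\dot a=2(b\beta-a\beta_0).
\end{equation}
Now multiply \eqref{Psi2} by $c$, and use \eqref{I} and \eqref{alg}. The result is
\begin{equation}\label{cPsi}
c\Psi=\beta^2+aZ,\qquad Z=cY+D\beta\big(\tfrac12\dot c+\beta_0\big)-\beta^2 .
\end{equation}

We also need $\dot\beta$. By \eqref{udot},
\[
\dot u=-\omega u+(w,\gamma)u-(u,\gamma)w .
\]
The equation $\dot\kk=[\kk,\omega]$ then gives $\dot w=-\omega w-(w,\gamma)w+\mu u$ for some scalar $\mu$. Thus
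\[
\dot\beta=-R(\omega w,u)-R(w,\omega u)-(u,\gamma)R(w,w)+\mu a .
\]
From now on let $z$ be a root of $a$ at the given moment. For $\xi=w$ and $\eta=u$ we have
\[
T(u,w)=-R(w,w)R(Cu,u),\qquad T(\gamma,v)=\tfrac12\beta_0\dot a-\tfrac12\beta\dot b+bR(w,Cv).
\]
By \eqref{key} and the second relation in \eqref{alg},
\begin{equation}\label{II}
\dot\beta=bY+\tfrac D2(\beta\dot b-\beta_0\dot a).
\end{equation}
Moreover, \eqref{I} and \eqref{cPsi} become
\begin{equation}\label{root}
c\dot a=-2b\beta,\qquad c\Psi=\beta^2 .
\end{equation}

Differentiate \eqref{cPsi} and multiply by $c$. In view of \eqref{root},
\[
c^2\dot\Psi=\beta\,\big(2c\dot\beta-2bZ-\beta\dot c\big).
\]
On the other hand, \eqref{II}, \eqref{root} and \eqref{I0} give
\[
2c\dot\beta-2bZ=\beta\,\big(D(c\dot b-b\dot c)+2b\beta\big)=\beta\dot c .
\]
So $c^2\dot\Psi=0$. By Lemma \ref{eig} with $x=u/|u|$, at the root $z=z_l$ we have
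\begin{equation}\label{cb}
c=-|u|^2S_l\ne0,\qquad b=-|u|^2B_l .
\end{equation}
Hence $\dot\Psi(z_l)=0$ for $l=1,\dots,n-1$.

Finally, put $\Delta(z)=\prod_i(z-A_i)$. Then $\Delta\Psi$ is a polynomial of degree at most $n-1$, and its coefficient at $z^{n-1}$ is the integral $|\kk|^2$. So $\Delta\dot\Psi$ has degree at most $n-2$ and has $n-1$ roots. It vanishes identically. \hfill$\Box$

\section{Invariant tori}

\subsection{The operator multiplier and the Neumann system}
We identify $\N$ with $TS^{n-1}\cong T^*S^{n-1}$ by
\[
x=u/|u|,\qquad \kk=x\wedge p,\qquad (x,p)=0 .
\]
Then $|p|=|\kk|$ and $|u|^{-2}=(C^{-2}x,x)$. In Chaplygin's method the momentum is multiplied by a function of position. We multiply it by an operator instead:
\begin{equation}\label{mult}
\tilde p=|u|^{-1}\,\bS^{-1/2}p .
\end{equation}

Recall that the Neumann system on $T^*S^{n-1}$ has the Hamiltonian $\frac12|\tilde p|^2+\frac12(Ax,x)$. For distinct $A_i$, the Uhlenbeck functions
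\begin{equation}\label{Uh}
U_i=x_i^2+\sum_{j\ne i}\frac{(x\wedge\tilde p)_{ij}^2}{A_i-A_j},\qquad \sum_iU_i=1,
\end{equation}
are its first integrals, and they Poisson commute (see \cite{Mo}).

\begin{thm}\label{neumann}
{\rm (i)} For every $J$, the following identities hold on $\N$:
\begin{align}
\Psi(z)&=R(x,x)R(\tilde p,\tilde p)-R(x,\tilde p)^2-|\kk|^2R(x,x),\label{PsiN}\\
\dot x&=-|u|^{-2}\,\bB\bS^{-1}p=-|u|^{-1}\,\bB\bS^{-1/2}\tilde p .\label{xdot}
\end{align}

{\rm (ii)} Let the $J_i$ be distinct. Then $\sum_iC_i^{-2}G_i=0$ on $\N$, and $n-1$ of the $G_i$ are functionally independent. The map \eqref{mult} takes $\N\cap\{|\kk|=1\}$ diffeomorphically onto the hypersurface $\sum_iC_i^{-2}U_i=0$, and it takes $G_i$ to $U_i$. Every connected component of a regular level set of $(G_1,\dots,G_n)$ is an invariant $(n-1)$-dimensional torus.
\end{thm}

\begin{proof}
(i) By continuity we may assume that the $J_i$ are distinct and all $x_i\ne0$. At $z=z_l$ we have $\beta=(p,\xi_l)=|u|\sqrt{S_l}\,(\tilde p,\xi_l)$. So \eqref{root} and \eqref{cb} give
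\begin{equation}\label{val}
\Psi(z_l)=-(\tilde p,\xi_l)^2,\qquad
(\dot x,\xi_l)=\frac{\dot a}{2|u|^2}=-\frac{B_l}{|u|^2S_l}\,(p,\xi_l).
\end{equation}
The second relation is \eqref{xdot}. The two sides of \eqref{PsiN} have only simple poles, located at the $A_i$, and both are $|\kk|^2/z+O(z^{-2})$. By the first relation they agree at the $n-1$ points $z_l$. Hence they are equal.

(ii) Taking residues in \eqref{PsiN}, we see that $G_i$ is obtained from $U_i$ by replacing $x_i^2$ with $|\kk|^2x_i^2$. Therefore
\[
\sum_iC_i^{-2}G_i=|\kk|^2(C^{-2}x,x)-(\bS\tilde p,\tilde p)=0 .
\]
In the same way, the equation $\sum_iC_i^{-2}U_i=0$ means $(\bS\tilde p,\tilde p)=|u|^{-2}$, that is, $|p|=1$. This is a regular level of $\sum_iC_i^{-2}U_i$.

For fixed $x$, the values $\Psi(z_l)$ are linear combinations of the $G_i$. By \eqref{val} they are independent functions of $p$ wherever all $(p,\xi_l)\ne0$. Finally, a regular level set is compact, and after rescaling $\kk$ it becomes a regular level set of the Neumann integrals. By the Liouville--Arnold theorem its components are tori.
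\end{proof}

\subsection{Separated equations and an invariant measure}
Let the $J_i$ be distinct. In sphero-conical coordinates,
\[
R(x,x)=-\frac{\prod_m(z-z_m)}{\Delta(z)},\qquad x_i^2=\frac{\prod_m(A_i-z_m)}{\Delta'(A_i)} .
\]
Lemma \ref{eig} then gives
\begin{equation}\label{SB}
S_l=-\sum_i\frac{\prod_{m\ne l}(A_i-z_m)}{C_i^2\,\Delta'(A_i)},\qquad
B_l=-\sum_i\frac{\prod_{m\ne l}(A_i-z_m)}{C_i\,\Delta'(A_i)} .
\end{equation}
Note that $S_l$ and $B_l$ do not depend on $z_l$.

\begin{thm}\label{sep}
{\rm (i)} Let the $J_i$ be distinct, and let $F$ be the polynomial $-\Delta^2\Psi$. On a level set of the integrals,
\begin{equation}\label{zdot}
\dot z_l=\frac{2B_l}{|u|\sqrt{S_l}}\cdot\frac{y_l}{\prod_{m\ne l}(z_l-z_m)},\qquad y_l^2=F(z_l).
\end{equation}

{\rm (ii)} For every $J$, the flow on $\N$ preserves the measure
\begin{equation}\label{meas}
|u|^{4-n}(\det\bS)^{-1/2}\,dx\,dp=|u|^3\,dx\,d\tilde p .
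\end{equation}
\end{thm}

Thus each $z_l$ obeys the separated Neumann equation, but in a time of its own.

\begin{proof}
(i) Differentiating $R(x,x)=0$, we get $\dot z_l=-2(\dot x,\xi_l)/|\xi_l|^2$, where
\[
|\xi_l|^2=\partial_zR(x,x)\big|_{z=z_l}=-\frac{\prod_{m\ne l}(z_l-z_m)}{\Delta(z_l)} .
\]
Put $y_l=-\Delta(z_l)(\tilde p,\xi_l)$, and use \eqref{xdot} and \eqref{val}.

(ii) By continuity we may take the $J_i$ distinct. Since $\partial x/\partial z_l=-\frac12\xi_l$, we have
\begin{equation}\label{mu}
\tilde p=\sum_l\mu_l\,dz_l,\qquad \mu_l=\frac{y_l}{2\Delta(z_l)},\qquad 4\mu_l^2=-\Psi(z_l).
\end{equation}
The polynomial $Q=\Delta\Psi$ has degree at most $n-1$. By Theorem \ref{neumann} (ii), it lies in the kernel of the functional
\[
\ell(Q)=\sum_i\frac{Q(A_i)}{C_i^2\Delta'(A_i)} .
\]
Let $V$ be the Vandermonde determinant of the $z_l$. The linear map
\begin{equation}\label{eval}
Q\longmapsto\big(Q(z_1),\dots,Q(z_{n-1}),\ell(Q)\big)
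\end{equation}
has the determinant $\pm V\,\ell\big(\prod_m(z-z_m)\big)=\pm V|u|^{-2}\ne0$.

For fixed $z_l$ we have $d\mu_l=-dQ(z_l)/(4y_l)$. Hence, in the coordinates $z_l$ and $Q\in\ker\ell$, the measure \eqref{meas} has the density $|u|V/\prod_m y_m$, up to a constant factor. By \eqref{zdot}, the product of this density and $\dot z_l$ does not depend on $z_l$. So the divergence vanishes.
\end{proof}

\subsection{At most three distinct eigenvalues}
Let $V_\alpha$ be the eigenspaces of $J$, and let $x^\alpha$, $p^\alpha$, $\tilde p^\alpha$ be the components of $x$, $p$, $\tilde p$ in $V_\alpha$. In the next lemma we use the symmetry in the same way as \cite{FGM}.

\begin{lem}\label{ang}
Along a trajectory in $\N$, the vectors $x^\alpha$ and $\tilde p^\alpha$ remain in a fixed subspace of dimension at most two, and $x^\alpha\wedge\tilde p^\alpha$ is constant.
\end{lem}

\begin{proof}
The subgroup of $O(V_\alpha)$ that fixes the initial values of $x^\alpha$ and $p^\alpha$ fixes the whole trajectory, and also $\tilde p$. This proves the first claim. By \eqref{PsiN}, $|x^\alpha\wedge\tilde p^\alpha|^2$ is the coefficient of the double pole of $\Psi$ at the corresponding eigenvalue of $A$. So it is constant.
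\end{proof}

\begin{thm}\label{three}
If $J$ has at most three distinct eigenvalues, the flow on $\N$ is solvable by quadratures for every $n$. For three eigenvalues and generic values of the integrals, a change of time reduces it to the Jacobi inversion problem on a curve of genus two, followed by quadratures.
\end{thm}

\begin{proof}
Suppose that there are three eigenvalues. Let $A_\alpha$, $C_\alpha$, $\mathsf s_{\alpha\beta}$, $\mathsf b_{\alpha\beta}$ be the values that belong to the eigenspaces. Put $r_\alpha=|x^\alpha|$, and replace $\Delta$ by $\prod_{\alpha=1}^3(z-A_\alpha)$. The function $R(x,x)=\sum_\alpha r_\alpha^2/(A_\alpha-z)$ has two roots $z_1,z_2$, and they determine the $r_\alpha$ and $|u|$.

Lemma \ref{eig} and Theorem \ref{neumann} (i) hold for every $J$. So the derivation of \eqref{SB} and \eqref{zdot} applies unchanged, with sums over $\alpha$. The poles of $\Psi$ are at most double, so $F=-\Delta^2\Psi$ is a polynomial of degree five. Moreover,
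\[
S_1=S(z_2),\quad S_2=S(z_1),\qquad B_1=B(z_2),\quad B_2=B(z_1),
\]
where $S(z)$ and $B(z)=B(0)+B'z$ are affine functions. Put
\[
d\tau=\frac{2\,dt}{|u|\sqrt{S(z_1)S(z_2)}},\qquad Y_l=y_l\sqrt{S(z_l)} .
\]
Then $(z_l,Y_l)$ lies on the curve $Y^2=S(z)F(z)$, and \eqref{zdot} becomes
\begin{equation}\label{AJ}
\frac{dz_1}{Y_1}+\frac{dz_2}{Y_2}=-B'\,d\tau,\qquad
\frac{z_1\,dz_1}{Y_1}+\frac{z_2\,dz_2}{Y_2}=B(0)\,d\tau .
\end{equation}
These are the Abel--Jacobi equations.

It remains to find the polar angle $\varphi_\alpha$ of $x^\alpha$ in the plane of Lemma \ref{ang}. The unit vector $n_\alpha$ of this plane that is orthogonal to $x^\alpha$ is an eigenvector of $\bS$ and $\bB$. Its eigenvalues are
\begin{equation}\label{eig2}
S^\alpha=\sum_\beta\mathsf s_{\alpha\beta}r_\beta^2,\qquad B^\alpha=\sum_\beta\mathsf b_{\alpha\beta}r_\beta^2 .
\end{equation}
The quantity $\ell_\alpha=r_\alpha(\tilde p,n_\alpha)$ is constant, and \eqref{xdot} gives
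\[
\dot\varphi_\alpha=-\frac{\ell_\alpha B^\alpha}{|u|\,r_\alpha^2\sqrt{S^\alpha}} .
\]
So the angles and the time $t$ are found by quadratures. The momentum $p$ is then recovered from \eqref{xdot}.

For two eigenvalues there is a single root $z_1$, and \eqref{zdot} is a separable equation. For one eigenvalue only the angle remains.
\end{proof}

\begin{remark}{\rm
For $n=3$, equations of the form \eqref{AJ} were obtained in \cite{BFM}, in certain ``quasi-spheroconical'' coordinates on the sphere of $\gamma$. Our variables are the ordinary sphero-conical coordinates of the direction of $C\gamma$, taken with respect to $J^2$.
}\end{remark}

\section{Hamiltonization}

\subsection{The Chaplygin multiplier}
By \eqref{xdot}, the energy on $\N$ is a positive definite quadratic form in $\dot x$. Let $P=\partial H/\partial\dot x$ be the corresponding momentum. As usual, a smooth positive function $\nu(x)$ is called a \emph{Chaplygin multiplier} if, in the time $d\tau=\nu\,dt$, the flow is Hamiltonian with the Hamiltonian $H$ in the canonical variables $(x,\nu P)$.

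From \eqref{sums} and \eqref{PsiN} we get $2H=|p|^2(C^{-1}x,x)-(\bB\tilde p,\tilde p)$. Hence
\begin{equation}\label{L}
P=\mathbf Lp,\qquad \mathbf L=1-\frac{(C^{-1}x,x)}{(C^{-2}x,x)}\,\bS\bB^{-1},
\end{equation}
and the operator $\mathbf L$ is invertible.

\begin{thm}\label{chap}
Let $n\ge4$. The flow on $\N$ has a Chaplygin multiplier if and only if at least $n-1$ of the numbers $J_i$ are equal.
\end{thm}

\begin{proof}
Suppose that $J_1=\dots=J_{n-1}$, and let a bar denote the projection to the first $n-1$ coordinates. The vectors of $\R^{n-1}$ orthogonal to $\bar x$ are eigenvectors of $\bS$, $\bB$ and $\mathbf L$. By \eqref{eig2} and \eqref{L}, the eigenvalues $S^0$ of $\bS$ and $L^0$ of $\mathbf L$ are nonvanishing smooth functions of $x_n^2$. Put
\[
\nu=\big(|u|\,|L^0|\sqrt{S^0}\,\big)^{-1}.
\]
Then $\bar x\wedge\nu\bar P=\pm\,\bar x\wedge\bar{\tilde p}$, and this is conserved by Lemma \ref{ang}.

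Compare our vector field, in the time $\tau$, with the Hamiltonian vector field of $H$ in the variables $(x,\nu P)$. Both project to $\dot x/\nu$. Both preserve $H$ and $\bar x\wedge\nu\bar P$, the second one by Noether's theorem. At a generic point the differentials of these functions have full rank along the fibre. So the two vector fields coincide.

Conversely, let $\nu$ be a multiplier, and take distinct indices $i,j,l$. The subsystem with these indices is an invariant symplectic submanifold in the variables $(x,\nu P)$. It therefore preserves the measure $\nu\,dx\,dP$. It also preserves the measure \eqref{meas} with $n=3$. The ratio of the two measures is a first integral that depends on $x$ only, so it is constant. Thus
\[
\nu\,|\det\mathbf L|\,\sqrt{\det\bS}\,/\,|u|=\mathrm{const}
\]
on this subsystem.

Restrict the identity to the circle $x_i^2+x_j^2=1$. There $E_l$ is an eigenvector of $\bS$ with the eigenvalue $S^l=\mathsf s_{il}x_i^2+\mathsf s_{jl}x_j^2$. It is also an eigenvector of $\mathbf L$, and its eigenvalue $L^l$ is a rational function of $x_i^2$. The eigenvalues on the tangent of the circle do not depend on $l$. Hence, for a fourth index $m$,
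\[
S^l/S^m=\mathrm{const}\cdot(L^m/L^l)^2 .
\]
A ratio of two affine functions is a square only if it is constant. So $\mathsf s_{il}/\mathsf s_{jl}=\mathsf s_{im}/\mathsf s_{jm}$. But
\[
\frac{\mathsf s_{il}}{\mathsf s_{jl}}=\frac{C_j^2}{C_i^2}\Big(1+\frac{D(J_j-J_i)}{(J_i+J_l)(J_j+J_l+D)}\Big)
\]
is strictly monotone in $J_l$ when $J_i\ne J_j$. Consequently, whenever $J_i\ne J_j$, the remaining $n-2$ eigenvalues have a common value. If both $J_i$ and $J_j$ differed from this value, the same statement for the pair $(i,l)$ would give $J_j=J_m$, a contradiction.
\end{proof}

\subsection{Algebraic symplectic forms}
One might still hope for a Hamiltonization of a more general kind. Let $X$ be the vector field \eqref{eq} on $\N$. By an \emph{algebraic Hamiltonization} we mean a symplectic form $\varpi$ on $\N\setminus\{\kk=0\}$ with the following properties.
\begin{itemize}
\item[(a)] The coefficients of $\varpi$ are real-analytic algebraic functions of $(x,p)$.
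\item[(b)] The form $\varpi$ is invariant under the reflections $(x_i,p_i)\mapsto(-x_i,-p_i)$.
\item[(c)] $i_X\varpi=\nu\,dH$ for some nonvanishing function $\nu(x,p)$.
\end{itemize}
The integrals $G_i$ are not required to be in involution. The multiplier constructed in Theorem \ref{chap} gives an example.

\begin{thm}\label{nonham}
If $J$ has at least four distinct eigenvalues, the flow on $\N$ has no algebraic Hamiltonization.
\end{thm}

The obstruction is of the kind given by higher variational equations \cite{MRS}, but the proof needs no differential Galois theory. The fixed set of a finite group of symplectic maps is symplectic. By (b), we may therefore assume that $n=4$ and $A_1<A_2<A_3<A_4$.

We begin with a lemma. By \eqref{SB}, $S_l$ and $B_l$ are symmetric functions of the two other roots, affine in each of them. We denote these functions by $S(s,r)$ and $B(s,r)$, and we put
\[
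\kappa_0=\frac{C_4^2A_1-C_1^2A_4}{C_4^2-C_1^2} .
\]

\begin{lem}\label{roots}
The functions $S(A_2,s)$, $S(A_3,s)$, $B(A_2,s)$ and $B(A_3,s)$ are positive for $s\geq0$, and each has one root. Let $\kappa_3$, $\kappa_2$, $\kappa_B$ be the roots of the first three, in this order. Then
\[
\max(\kappa_0,\kappa_B)<\kappa_3<\kappa_2<0 .
\]
\end{lem}

\begin{proof}
With $\delta=D/2$ we have
\[
\frac1{C_i}=\frac1\pi\int_0^\infty\frac{\sqrt\lambda\,d\lambda}{(\lambda+\delta^2)(\lambda+A_i)},\qquad
\frac1{C_i^2}=\frac{2\delta}\pi\int_0^\infty\frac{\sqrt\lambda\,d\lambda}{(\lambda+\delta^2)^2(\lambda+A_i)} .
\]
Put $\phi(\lambda)=\sqrt\lambda\,(\lambda+\delta^2)^{-2}(\lambda+A_1)^{-1}(\lambda+A_4)^{-1}$. Substitution in \eqref{SB} gives
\begin{align*}
S(A_2,s)&=\frac{2\delta}{\pi}\int_0^\infty\frac{(s+\lambda)\,\phi(\lambda)}{\lambda+A_3}\,d\lambda,\\
B(A_2,s)&=\frac{1}{\pi}\int_0^\infty\frac{(s+\lambda)(\lambda+\delta^2)\,\phi(\lambda)}{\lambda+A_3}\,d\lambda,
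\end{align*}
and the same formulas with $A_2$ and $A_3$ exchanged. Also,
\[
\kappa_0=\frac{C_1^{-2}A_1-C_4^{-2}A_4}{C_1^{-2}-C_4^{-2}}=-\frac{\int_0^\infty\lambda\,\phi\,d\lambda}{\int_0^\infty\phi\,d\lambda} .
\]
So $-\kappa_0$, $-\kappa_B$, $-\kappa_3$, $-\kappa_2$ are the mean values of $\lambda$ with respect to the weights
\[
\phi,\qquad \frac{(\lambda+\delta^2)\,\phi}{\lambda+A_3},\qquad \frac{\phi}{\lambda+A_3},\qquad \frac{\phi}{\lambda+A_2}.
\]
Multiplying a weight by a positive, strictly decreasing function strictly lowers the mean. This gives all the inequalities.
\end{proof}

\noindent{\sc Proof of Theorem \ref{nonham}.} Suppose that $\varpi$ exists.

\smallskip
\emph{Step 1: an invariant surface.}
On the level $|\kk|=1$, $G_2=G_3=0$, the relation $\sum_iC_i^{-2}G_i=0$ gives $2H=1/(C_1+C_4)$ and
\[
\Psi(z)=\frac{z-\kappa_0}{(z-A_1)(z-A_4)},\qquad F(z)=(z-A_2)^2(z-A_3)^2\,\Pi(z),
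\]
where $\Pi(z)=(z-A_1)(A_4-z)(z-\kappa_0)$. Note that $\Psi<0$ on $(A_1,A_4)$.

Choose a point of $S^3$ with $x_2=0$ and $x_1x_3x_4\ne0$, at which the polynomial $\Delta(z)R(x,x)$ has three distinct roots. Near this point the roots are analytic functions $s,r,z_*$ of $x$, even in $x_2$. Here $A_1<s<A_3<r<A_4$, and $z_*-A_2$ is $x_2^2$ times a nonvanishing function.

Since the map \eqref{eval} is invertible, our level set is described over this neighbourhood by \eqref{mu}, with arbitrary signs of the $\mu_l$. Fix the signs that belong to $s$ and $r$. The two signs for $z_*$ give two smooth, locally invariant graphs $\Lambda_+$ and $\Lambda_-$. They meet along a surface $W\subset\{x_2=p_2=0\}$, and their tangent spaces differ there, because $dz_*$ vanishes exactly to first order in $x_2$.

Let
\[
M=\{2H=1/(C_1+C_4),\ G_3=0\}.
\]
By \eqref{val} for the subsystem $x_2=p_2=0$, the differentials $dH$ and $dG_3$ are independent along the fibres of this subsystem at the points of $W$. So near $W$ the set $M$ is a manifold with coordinates $(s,r,x_2,p_2)$.

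Replace $(x_2,p_2)$ by linear combinations $\zeta=(\zeta_1,\zeta_2)$, with coefficients algebraic in $(s,r)$, as follows. Along $W$, the graph $\Lambda_+$ is tangent to $\zeta_2=0$, and $\Lambda_-$ is tangent to $\zeta_1=0$. On $\Lambda_+$ we have $\zeta_1^2=\pm(z_*-A_2)$ to leading order. By the reflection symmetry and the invariance of $\Lambda_\pm$,
\begin{align*}
\hat X:=X/X(s)={}&\partial_s+\big(f+O(|\zeta|^2)\big)\,\partial_r\\
&+\vartheta\,\zeta_1\partial_{\zeta_1}+\tilde\vartheta\,\zeta_2\partial_{\zeta_2}+O(|\zeta|^3)\,\partial_\zeta,
\end{align*}
where $f$, $\vartheta$, $\tilde\vartheta$ are functions of $(s,r)$.

To compute $f$ and $\vartheta$, put
\[
\theta(s,r)=\frac{(s-r)B(s,r)}{\sqrt{S(s,r)}},\qquad y(z)=(z-A_2)(z-A_3)\sqrt{\Pi(z)} .
\]
On $\Lambda_+$, with suitable signs of the radicals, \eqref{zdot} gives
\[
\frac{ds}{y(s)}:\frac{dr}{y(r)}:\frac{dz_*}{y(z_*)}=\theta(r,z_*):\theta(z_*,s):\theta(s,r).
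\]
Letting $z_*\to A_2$, we obtain
\begin{align}
f&=-\frac{(r-A_3)\sqrt{\Pi(r)S(A_2,r)}}{B(A_2,r)}\cdot\frac{B(A_2,s)}{(s-A_3)\sqrt{\Pi(s)S(A_2,s)}},\label{f}\\
2\vartheta&=(A_2-A_3)\sqrt{\Pi(A_2)}\;\frac{\theta(s,r)}{\theta(r,A_2)\,y(s)} .\label{vt}
\end{align}

\smallskip
\emph{Step 2: a linear differential equation.}
By (c), the functions $H$ and $G_3$ Poisson commute. Their Hamiltonian vector fields span an involutive distribution on $M$, which contains $X$. By (b), these fields are tangent to $\{x_2=p_2=0\}$, so along $W$ they span $TW$.

Hence the distribution contains a unique vector field $\hat Z$ with $\hat Z(s)=0$ and $\hat Z(r)=1$. It is tangent to $W$, and it is algebraic by (a). Involutivity means that $[\hat X,\hat Z]=-\hat Z(\hat X(r))\,\hat Z$.

Let $q(s,r)$ be the coefficient of $\zeta_1\partial_{\zeta_1}$ in $\hat Z$. The part of $\hat X$ that is linear in $\zeta$ is diagonal. Comparing the coefficients of $\zeta_1\partial_{\zeta_1}$ in the last identity, we therefore get
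\begin{equation}\label{pde}
q_s+(fq)_r=\vartheta_r .
\end{equation}

By \eqref{f}, $f=\alpha(s)\Phi(r)$, where $\Phi(r)=(r-A_3)+\cdots$ is analytic at $A_3$, and
\[
\alpha(s)=\frac{c_1\,(s-\kappa_B)}{(s-A_3)\sqrt{\Pi(s)(s-\kappa_3)}},\qquad c_1\neq 0 .
\]
The residues of $\alpha\,ds$ over $s=A_3$ are $\pm1$.

Let $\varrho=(r-A_3)+\cdots$ be the power series with $\Phi\varrho_r=\varrho$, and put $\tilde q=q/\varrho_r$. Then \eqref{pde} becomes $\tilde q_s+\alpha\,(\varrho\tilde q)_\varrho=\vartheta_\varrho$. By the Newton--Puiseux theorem, $\tilde q$ has an expansion in fractional powers of $\varrho$, whose coefficients are algebraic functions of $s$. (Passing to this expansion may change the signs of the radicals, which plays no role below.) The coefficient $q_0(s)$ of $\varrho^0$ satisfies
\begin{equation}\label{ode}
q_0'+\alpha q_0=h,\qquad h(s)=\vartheta_r(s,A_3).
\end{equation}

At $r=A_3$, the derivative $\partial_r\big(\theta(s,r)/\theta(r,A_2)\big)$ is a polynomial in $s$ of degree at most three, divided by $(s-\kappa_2)^{3/2}$. It vanishes at $s=A_2$, because $\theta$ is antisymmetric. It does not vanish at $s=A_3$, because $B(A_3,A_3)\ne0$. So \eqref{vt} gives
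\[
h(s)=\frac{N(s)}{(s-A_3)(s-\kappa_2)^{3/2}\sqrt{\Pi(s)}},
\]
where $N$ is a nonzero polynomial of degree at most two.

\smallskip
\emph{Step 3: the equation \eqref{ode} has no algebraic solution.}
By Lemma \ref{roots}, the numbers $\kappa_0,\kappa_2,\kappa_3,A_1,A_3,A_4$ are distinct. The functions $\alpha$ and $h$ lie in the biquadratic field
\[
\mathbb K=\mathbb C\Big(s,\sqrt{\Pi(s)(s-\kappa_2)},\sqrt{\Pi(s)(s-\kappa_3)}\Big).
\]
Averaging an algebraic solution over its conjugates, we obtain a solution in $\mathbb K$. The automorphism that changes the sign of the first radical only fixes $\alpha$ and changes the sign of $h$. Taking the odd part, we may assume that
\[
q_0=\mathcal U(s)\sqrt{\frac{\Pi(s)}{s-\kappa_2}}+\mathcal V(s)\sqrt{\frac{s-\kappa_3}{s-\kappa_2}},\qquad \mathcal U,\mathcal V\in\mathbb C(s).
\]

Consider the compact Riemann surface of $\mathbb K$. The form $\alpha\,ds$ is holomorphic, except for simple poles over $A_3$ with residues $\pm1$. The form $h\,ds$ is holomorphic, except for simple poles over $A_3$ and at most double poles over $\kappa_2$. By \eqref{ode}, the function $q_0$ has at most simple poles over $A_3$ and $\kappa_2$, and no other poles. The same is true of its conjugates, and hence of each of the two summands. Therefore
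\[
\mathcal U=\frac{u_0}{s-A_3},\qquad \mathcal V=\frac{v_0+v_1s}{s-A_3}
\]
with constants $u_0,v_0,v_1$.

The terms of \eqref{ode} that do not contain $\sqrt\Pi$ give
\[
\Big(\mathcal V\sqrt{\frac{s-\kappa_3}{s-\kappa_2}}\Big)'+\frac{c_1(s-\kappa_B)\,\mathcal U}{(s-A_3)\sqrt{(s-\kappa_2)(s-\kappa_3)}}=0 .
\]
The term with $(s-\kappa_2)^{-3/2}$ must vanish, so $\mathcal V=v_1(s-\kappa_2)/(s-A_3)$. The equation now reads
\[
v_1\big[(A_3-\kappa_2)(s-\kappa_3)+(A_3-\kappa_3)(s-\kappa_2)\big]=2c_1u_0\,(s-\kappa_B).
\]
At $s=\kappa_B$ the bracket is negative by Lemma \ref{roots}. Hence $v_1=0$, and then $u_0=0$. So $q_0=0$, which contradicts $h\ne0$. \hfill$\Box$

\begin{remark}{\rm
Theorem \ref{chap} assumes only smoothness of the multiplier. Theorem \ref{nonham} allows a much wider class of symplectic forms, but it does not exclude forms that are transcendental or not invariant under the reflections.
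}\end{remark}

\end{document}
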